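\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Complete Bethe Ansatz for the open XXZ chain\\
from $T$-$Q$ relations without a source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the whole spectrum of the open spin-$\frac12$ XXZ chain, for
arbitrary anisotropy and integrable boundary fields, from Baxter $T$-$Q$
relations of the conventional form. When the boundary parameters obey
Nepomechie's constraint, we prove the completeness conjectured by
Nepomechie and Ravanini. Otherwise the eigenvalues of the transfer matrix
correspond bijectively to the solutions of one Wronskian equation, each has
a single eigenvector, and $Q(u)$ is a finite combination of Askey--Wilson
functions. At roots of unity $Q$ can be taken to be a polynomial on a
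hyperelliptic curve.
\end{abstract}

\section{Introduction}

The open spin-$\frac12$ XXZ chain with the most general integrable boundary
fields has the Hamiltonian \cite{dVGR,GZ}
\begin{align}
\mathcal H={}&\frac12\sum_{n=1}^{N-1}\big(\sigma^x_n\sigma^x_{n+1}
+\sigma^y_n\sigma^y_{n+1}+\ch\eta\,\sigma^z_n\sigma^z_{n+1}\big)\nonumber\\
&+\frac{\sh\eta}{2\sh\alpha_-\ch\beta_-}\big(\ch\alpha_-\sh\beta_-\,\sigma^z_1
+\ch\theta_-\,\sigma^x_1+i\sh\theta_-\,\sigma^y_1\big)\nonumber\\
&+\frac{\sh\eta}{2\sh\alpha_+\ch\beta_+}\big(-\ch\alpha_+\sh\beta_+\,\sigma^z_N
+\ch\theta_+\,\sigma^x_N+i\sh\theta_+\,\sigma^y_N\big).\label{H}
\end{align}
The parameters are complex numbers with $\sh\eta\neq0$ and
$\sh\alpha_\pm\ch\beta_\pm\ne0$. We write $\theta=\theta_--\theta_+$.

The transverse fields break the $U(1)$ symmetry, and there is in general no
reference state. Nepomechie and collaborators avoided this obstacle at
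$\eta=i\pi/(p+1)$ by using a functional relation of order $p+1$. Their
solutions, reviewed in \cite{N05}, require a certain discriminant $\Delta(u)$
to be a perfect square. The principal example is given by the constraint
\cite{N04,CLSW}
\begin{equation}
s\equiv\alpha_-+\beta_-+\alpha_++\beta_+=\pm\theta+k\eta \pmod{2\pi i},
\qquad k\equiv N-1 \pmod 2 .\label{constraint}
\end{equation}
Completeness was checked numerically. The cases in which $\Delta(u)$ is not
a square, or $\eta$ is arbitrary, were left open.

Much has been learned since. Ref.~\cite{MNS} proposed a solution at roots of
unity with several $Q$'s, and Ref.~\cite{BK} one based on the $q$-Onsager
algebra. The standard solution is now a $T$-$Q$ relation with an additional
source term \cite{CYSW,BP}. Its completeness was proved for generic
inhomogeneities by separation of variables \cite{Ni,KMN}; see \cite{CYSW2}
for the homogeneous limit, and \cite{JLMT} for an associated $Q$-system.
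Without the source term, $Q(u)$ is not a polynomial \cite{FSW,LP}, and the
question of a closed form was raised, for the XXX chain, in \cite{FSW}.

Two basic statements about the chain \eqref{H} itself have rested on
numerical evidence. One is the conjecture of Nepomechie and Ravanini
\cite{NR} that, under \eqref{constraint}, two conventional sets of Bethe
equations give the whole spectrum. It is described as open in \cite{WCCZ}.
The other is the nondegeneracy of the spectrum of the transfer matrix
without inhomogeneities, which is taken as an assumption in \cite{BBR}.

We prove both, and we treat the cases left open in \cite{N05}. In
\eqref{constraint} we always allow an even number of the four substitutions
\begin{equation}
\alpha_-\to i\pi-\alpha_-,\qquad \alpha_+\to i\pi-\alpha_+,\qquad
\beta_-\to-\beta_-,\qquad\beta_+\to-\beta_+ \label{subst}
\end{equation}
to be made first, so that the constraint has eight versions. Our cases are
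the following.
\begin{itemize}
\item[(i)] \emph{Some version of \eqref{constraint} holds with $|k|\le N+1$.}
Put $M^{\pm}=\frac12(N-1\pm k)$. The $2^N$ eigenvalues of the transfer matrix
split into two groups, of sizes $\sum_{j=0}^{M^\pm}\binom Nj$, which obey
conventional $T$-$Q$ relations with at most $M^\pm$ Bethe roots.

\item[(ii)] \emph{No version of \eqref{constraint} holds with $|k|\le N-1$.}
The eigenvalues correspond bijectively to the solutions, up to sign, of
$N+1$ quadratic equations in $N+1$ unknowns. Each eigenvalue has a
one-dimensional eigenspace. Each obeys the conventional $T$-$Q$ relation
with $Q=A\varphi+B\psi$, where $A,B$ are polynomials and $\varphi,\psi$ are
built from an Askey--Wilson function that does not depend on the state.

\item[(iii)] \emph{$\eta=i\pi/(p+1)$, and $\Delta(u)$ is not a perfect square.}
The conclusions of (ii) hold. Moreover, every eigenvalue obeys a
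conventional $T$-$Q$ relation with a single $Q$ that is a polynomial on a
hyperelliptic curve of genus at most $p$.
\end{itemize}
Cases (i) and (ii) together cover all values of the parameters, including
roots of unity. No genericity assumption is made in these statements.

\section{Transfer matrix}\label{sec:transfer}

We use inhomogeneities $\xi_1,\dots,\xi_N$ as a tool in the proofs. The
commuting transfer matrices are \cite{Sk}
\[
t(u)=\tr_0 K_0^+(u)R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1)K_0^-(u)
R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N),
\]
where, in the conventions of \cite{N05},
\begin{gather*}
R(u)=\begin{pmatrix}\sh(u+\eta)&0&0&0\\0&\sh u&\sh\eta&0\\
0&\sh\eta&\sh u&0\\0&0&0&\sh(u+\eta)\end{pmatrix},\\
K^-_{11,22}(u)=2(\sh\alpha_-\ch\beta_-\ch u\pm\ch\alpha_-\sh\beta_-\sh u),
\qquad K^-_{12,21}(u)=e^{\pm\theta_-}\sh2u .
\end{gather*}
The matrix $K^+(u)$ is $K^-(-u-\eta)$ with $(\alpha_-,\beta_-,\theta_-)$
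replaced by $(-\alpha_+,-\beta_+,\theta_+)$. The chain \eqref{H} corresponds
to $\xi=0$. For $\ch\eta\ne0$ one then has
$\mathcal H=\frac12\sh\eta\;t'(0)/t(0)+\text{const}$.

We say that a Laurent polynomial in $e^{2u}$ has degree at most $m$ if its
exponents lie in $[-m,m]$. Those that are invariant under crossing,
$u\to-u-\eta$, form the space $V_m$ of polynomials of degree at most $m$ in
$x=\ch(2u+\eta)$. We set $V_{-1}=0$, and define
\begin{gather}
P(u)=\prod_{j=1}^N\sh(u-\xi_j)\sh(u+\xi_j),\qquad
\rho(u)=P(u+\eta)\frac{\sh(2u+2\eta)}{\sh(2u+\eta)},\nonumber\\
g(u)=-4\sh(u+\alpha_-)\ch(u+\beta_-)\sh(u+\alpha_+)\ch(u+\beta_+),\label{g}\\
h^{\pm}(u)=\rho(u)g(\pm u),\qquad h=h^+.\nonumber
\end{gather}
It is known \cite{CYSW,KMN} that every eigenvalue $\Lambda(u)$ of $t(u)$
lies in $V_{N+2}$ and satisfies
\begin{gather}
\Lambda(u)\sim-\tfrac12\ch\theta\;e^{4u+(N+2)\eta}P(u)
\qquad(u\to+\infty),\label{La}\\
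\Lambda(0)=h(0),\qquad\Lambda(i\pi/2)=h(i\pi/2),\label{Lb}\\
\Lambda(\xi_j)\Lambda(-\xi_j)=h(\xi_j)h(-\xi_j),\qquad j=1,\dots,N.\label{Lc}
\end{gather}
Here $\sim$ specifies the coefficient of the highest allowed power of
$e^{2u}$, and we need \eqref{Lc} only for generic $\xi$.

Each substitution \eqref{subst} preserves $g(u)g(-u)$ and $g(0)$, and
reverses the sign of $g(i\pi/2)$. Hence \eqref{La}--\eqref{Lc} hold with any
of the eight versions of $g$. Each version satisfies
$g(\pm u)\sim-\frac14e^{4u\pm s}$ with its own $s$. For any $\gamma$ with
$\gamma(\pm u)\sim-\frac14e^{4u\pm\kappa}$, and any $C\in V_m$ of degree
exactly $m$, we have
\begin{multline}
\rho(u)\gamma(u)C(u-\eta)+\rho(-u-\eta)\gamma(-u-\eta)C(u+\eta)\\
\sim-\tfrac12\ch\big(\kappa+(N-1-2m)\eta\big)\,e^{4u+(N+2)\eta}P(u)C(u).
\label{asym}
\end{multline}

We also need the limit $\eta\to0$ at fixed generic $\xi$. We have
$R(0)=\sh\eta\,\mathcal P$, where $\mathcal P$ is the permutation matrix,
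while $R(u)\to\sh u$. Therefore
\begin{equation}
\lim_{\eta\to0}\frac{t(\xi_j)}{\sh\eta\,P'(\xi_j)}
=K^-_j(\xi_j)K^+_j(\xi_j)\big|_{\eta=0},\label{limit}
\end{equation}
which acts on site $j$ only. At $\eta=0$, direct calculation gives
\[
\det K^-K^+=g(u)g(-u),\qquad
\tr K^-K^+=g(u)+g(-u)+2(\ch s-\ch\theta)\sh^22u .
\]
If $\ch\theta=\ch s$ at $\eta=0$, the eigenvalues of \eqref{limit} are thus
$g(\pm\xi_j)$. For generic $\alpha_\pm,\beta_\pm$, these $N$ operators have
simple joint spectrum.

This recovers a result of \cite{Ni,KMN}: \emph{for generic values of all
parameters, including $\xi$, the matrix $t(u)$ has $2^N$ distinct
eigenvalues, and they are the only solutions of \eqref{La}--\eqref{Lc} in
$V_{N+2}$.} The first assertion follows from \eqref{limit} by analyticity.
For the second, \eqref{La} and \eqref{Lb} determine $\Lambda$ up to a term
$\sh2u\sh(2u+2\eta)\lambda(u)$ with $\lambda\in V_{N-1}$. Then \eqref{Lc}
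consists of $N$ quadratic equations in $N$ unknowns. Their leading parts are
nonzero multiples of $\lambda(\xi_j)\lambda(-\xi_j)$. If these all vanish,
$\lambda$ has $N$ distinct zeros in $x$, so $\lambda=0$. By B\'ezout's
theorem there are at most $2^N$ solutions.

\section{Case (i)}\label{sec:i}

Let $g$ be a version for which \eqref{constraint} holds. Given an eigenvalue
$\Lambda$, define two operators on polynomials in $x$ by
\begin{equation}
(D^\pm Q)(u)=h^\pm(u)Q(u-\eta)+h^\pm(-u-\eta)Q(u+\eta)-\Lambda(u)Q(u).
\label{D}
\end{equation}
The poles at $\sh(2u+\eta)=0$ cancel by crossing symmetry. We seek a null
vector of $D^+$ in $V_{M^+}$, or of $D^-$ in $V_{M^-}$. By \eqref{La} and
\eqref{asym}, the constraint cancels the leading term of \eqref{D}:
\begin{equation}
D^\pm V_{M^\pm}\subset V_{M^\pm+N+1}.\label{drop}
\end{equation}

The proof rests on the fact that $D^+$ and $D^-$ are adjoint to each other.
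(Self-adjointness of Baxter operators is the basis of functional separation
of variables \cite{CGL,BBR}.) Let
\[
F(u)=\sh2u\,\sh(2u+2\eta)P(u)P(u+\eta),
\]
a polynomial of degree $2N+2$ in $x$. For polynomials $Q,\tilde Q$ put
\begin{equation}
\Theta(Q,\tilde Q)=\sum\operatorname{Res}_x\frac{\tilde Q\,D^+Q}{F}
=\sum\operatorname{Res}_x\frac{Q\,D^-\tilde Q}{F},\label{Theta}
\end{equation}
where the sums run over all finite poles.

To see that the two expressions agree, note that the sum of the residues of
a rational function $f(x)$ equals the constant term in the expansion of
$\sh(2u+\eta)f$ in powers of $e^{-2u}$. Indeed, $\sh(2u+\eta)x^n$ is a
$u$-derivative for $n\neq-1$, and has constant term $1$ for $n=-1$. The terms
containing $\Lambda$ are the same on both sides of \eqref{Theta}. The
remaining terms are the constant terms of
\[
\frac{g(u)Q(u-\eta)\tilde Q(u)}{\sh2u\,P(u)}
+\frac{g(-u-\eta)Q(u+\eta)\tilde Q(u)}{\sh(2u+2\eta)P(u+\eta)}
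\]
and of
\[
\frac{g(u+\eta)Q(u)\tilde Q(u+\eta)}{\sh(2u+2\eta)P(u+\eta)}
+\frac{g(-u)Q(u)\tilde Q(u-\eta)}{\sh2u\,P(u)} ,
\]
respectively. These differ term by term by shifts of $u$, which do not
change constant terms.

By \eqref{Theta}, $Q$ lies in the left kernel of $\Theta$ exactly when $F$
divides $D^+Q$. Likewise $\tilde Q$ lies in the right kernel exactly when
$F$ divides $D^-\tilde Q$.

Suppose for the moment that the zeros of $F$ in $x$ are simple. They are
located at $u=0$, $i\pi/2$ and $\pm\xi_j$. By \eqref{Lb}, $D^+Q$ always
vanishes at the first two. At the others,
\begin{equation}
(D^+Q)(\pm\xi_j)=h(\pm\xi_j)Q(\mp\xi_j)-\Lambda(\pm\xi_j)Q(\pm\xi_j).
\label{atxi}
\end{equation}
For each $j$, these two linear forms in $Q$ are linearly dependent, by
\eqref{Lc}. Hence $\Theta$ has rank at most $N$.

On the other hand, $\Theta$ vanishes on $V_{M^+}\times V_{M^-}$. Indeed,
$M^++M^-=N-1$, so \eqref{drop} gives $\tilde Q\,D^+Q/F=O(x^{-2})$ there. The
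dimensions of $V_{M^+}$ and $V_{M^-}$ add up to $N+1$. But for a
nondegenerate pairing of spaces of dimension at most $N$, the dimensions of
two mutually orthogonal subspaces add up to at most $N$. Therefore either
$V_{M^+}$ meets the left kernel nontrivially, or $V_{M^-}$ meets the right
kernel nontrivially. Since $M^\pm+N+1<\deg F$, divisibility by $F$ means
vanishing. Thus
\begin{equation}
D^+Q=0\ \text{for some }0\ne Q\in V_{M^+},\quad\text{or}\quad
D^-Q=0\ \text{for some }0\ne Q\in V_{M^-}.\label{alt}
\end{equation}

We next count the eigenvalues of each kind. Fix generic
$\alpha_\pm,\beta_\pm,\theta_+,\xi$, determine $\theta_-$ from
\eqref{constraint}, and let $\eta\neq0$ be small. Then $F$ has simple zeros,
so \eqref{alt} applies. By \eqref{limit}, the eigenvalues are labelled by
the subsets $J\subset\{1,\dots,N\}$, with
\[
\frac{\Lambda_J(\xi_j)}{\sh\eta\,P'(\xi_j)}\to
\begin{cases}g(-\xi_j),&j\in J,\\ g(\xi_j),&j\notin J,\end{cases}
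\qquad\text{while}\qquad
\frac{h^\pm(\xi_j)}{\sh\eta\,P'(\xi_j)}\to g(\pm\xi_j).
\]
Suppose the first alternative in \eqref{alt} holds for $\Lambda_J$ along a
sequence $\eta\to0$. After normalization, a subsequence of the $Q$'s
converges to a nonzero polynomial $Q_0$ in $\ch2u$ of degree at most $M^+$.
By \eqref{atxi}, $\big(g(\xi_j)-g(-\xi_j)\big)Q_0(\xi_j)=0$ for $j\in J$.
Hence $|J|\le M^+$. In the same way, the second alternative forces
$N-|J|\le M^-$, that is, $|J|>M^+$. For small $\eta$, each eigenvalue
therefore satisfies exactly one alternative, and the two numbers are
\begin{equation}
d^\pm=\sum_{j=0}^{M^\pm}\binom Nj .\label{count}
\end{equation}

It remains to remove the genericity assumptions. Consider the set of all
tuples consisting of
\begin{itemize}
\item a point $(\eta,\alpha_\pm,\beta_\pm,\theta_+,\xi)\in\mathbb C^{N+6}$;
\item functions $\Lambda_1,\dots,\Lambda_{2^N}\in V_{N+2}$ with
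$\det(w-t(u))=\prod_i(w-\Lambda_i(u))$;
\item for each $\Lambda_i$, a line of null vectors of $D^+$ in $V_{M^+}$ if
$i\le d^+$, and of $D^-$ in $V_{M^-}$ if $i>d^+$.
\end{itemize}
This is an analytic set. Its projection to $\mathbb C^{N+6}$ is proper,
because the eigenvalues are locally bounded and projective spaces are
compact. By Remmert's theorem the image is analytic. It contains all small
$\eta\ne0$ for generic values of the other parameters, so it is all of
$\mathbb C^{N+6}$. In particular it contains the points with $\xi=0$.

We have proved the following. \emph{In case (i), the $2^N$ eigenvalues of
$t(u)$, counted with multiplicity, can be divided into two groups of sizes
\eqref{count}, whose members are given respectively by}
\begin{equation}
\Lambda(u)=h^\pm(u)\frac{Q^\pm(u-\eta)}{Q^\pm(u)}
+h^\pm(-u-\eta)\frac{Q^\pm(u+\eta)}{Q^\pm(u)},
\qquad 0\neq Q^\pm\in V_{M^\pm}.\label{TQi}
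\end{equation}
The zeros $u_j$ of $Q^\pm$ consequently obey the Bethe Ansatz equations
\[
h^\pm(u_j)Q^\pm(u_j-\eta)+h^\pm(-u_j-\eta)Q^\pm(u_j+\eta)=0 .
\]
By \eqref{asym}, $Q^\pm$ can have a degree $m<M^\pm$ only if
$\ch\theta=\ch(\pm s+(N-1-2m)\eta)$.

For $N=4$ and $k=5,3,1$, formula \eqref{count} gives
$(d^+,d^-)=(16,0)$, $(15,1)$, $(11,5)$, as in Table 1 of \cite{N05}. The
numbers $d^\pm$ are also the dimensions of the invariant subspaces found in
\cite{dGN,ZKP}.

\section{Case (ii)}\label{sec:ii}

We now look for $Q(u)$ as a combination, with polynomial coefficients, of
the two components of a solution of the Baxter equation with \emph{no}
sites. We write that equation as a first-order $2\times2$ system, of the type
used for orthogonal polynomials on nonuniform lattices \cite{Wi}.

\paragraph{The Wronskian equation.}
Let $\vartheta=\theta$ for $N$ odd, and $\vartheta=\theta+\eta$ for $N$
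even. With $g$ as in \eqref{g}, define
\begin{gather}
G(u)=g(u)+\sh2u\,\big[\sh(2u+s)-\sh(2u+\vartheta)\big],\nonumber\\
c(u)=\frac{G(u)G(-u)-g(u)g(-u)}{\sh^22u},\qquad
Y(u)=\begin{pmatrix}G(-u)&\sh2u\\c(u)\sh2u&G(u)\end{pmatrix}.\label{Y}
\end{gather}
We have $G=g$ at $u=0$ and $i\pi/2$, and
$G(\pm u)\sim-\frac14e^{4u\pm\vartheta}$. The numerator of $c$ is therefore
even, vanishes at these two points, and has degree at most $3$. So $c$ is a
polynomial of degree at most $1$ in $\ch2u$. The matrix $Y(-u)$ is the
adjugate of $Y(u)$, and
\begin{equation}
Y(u)Y(-u)=g(u)g(-u)\,\mathbb I,\qquad
Y(u)=g(u)\,\mathbb I\ \ \text{at }u=0,\,i\pi/2.\label{Yprop}
\end{equation}

The unknown is a row vector
\[
a(u)=\big(A(u),B(u)\big)\in\mathcal A\equiv
V_{\lfloor N/2\rfloor}\oplus V_{\lfloor(N-1)/2\rfloor},
\qquad\dim\mathcal A=N+1 .
\]
Note that $a(-u)=a(u-\eta)$. Put $r(u)=a(-u)Y(-u)$, and write
$[v,v']=v_1v_2'-v_2v_1'$. Then $[r(u),a(u)]=\sh2u\;W_a(u)$, where
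\begin{multline}
W_a(u)=A(u)A(-u)-c(u)B(u)B(-u)\\
+\frac{G(u)A(-u)B(u)-G(-u)A(u)B(-u)}{\sh2u}.\label{W}
\end{multline}
This is a polynomial of degree at most $N$ in $\ch2u$. Our Bethe Ansatz
equations are the $N+1$ quadratic equations contained in
\begin{equation}
W_a(u)=P(u).\label{BAE}
\end{equation}
For the chain \eqref{H}, the right side is $\sh^{2N}u$. To each $a$ we
associate
\begin{equation}
\Lambda_a(u)=\frac{[r(u),r(-u-\eta)]}{\sh(2u+\eta)}.\label{Lam}
\end{equation}
The numerator is odd under crossing and has degree at most $N+3$, so
$\Lambda_a\in V_{N+2}$.

Any three vectors in the plane satisfy $[r,r']a=[a,r']r+[r,a]r'$. Take
$r'=r(-u-\eta)$, for which $[a,r']=\sh(2u+2\eta)W_a(u+\eta)$ by crossing. We
find that every solution of \eqref{BAE} obeys the vector $T$-$Q$ relation
\begin{equation}
\Lambda(u)a(u)=\rho(u)\,a(u-\eta)Y(-u)+\rho(-u-\eta)\,a(u+\eta)Y(u+\eta)
\label{vecTQ}
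\end{equation}
with $\Lambda=\Lambda_a$.

\paragraph{The role of the constraint.}
The hypothesis of case (ii) is used only to establish that
\begin{equation}
a\in\mathcal A,\quad W_a\equiv0\quad\Longrightarrow\quad a=0.\label{nobase}
\end{equation}
Suppose that $a\ne0$ and $W_a\equiv0$. Since
$W_{Ca}(u)=C(u)C(-u)W_a(u)$ for a polynomial $C$ in $x$, we may remove the
common factor of $A$ and $B$. Then $a(u)$ never vanishes, and $[r,a]=0$ gives
\begin{equation}
a(-u)Y(-u)=\gamma(u)a(u),\label{gamma}
\end{equation}
where $\gamma$ is a Laurent polynomial of degree at most $2$. By
\eqref{Yprop}, $\gamma(u)\gamma(-u)=g(u)g(-u)$, and $\gamma=g$ at $0$ and
$i\pi/2$.

Comparing zeros and using $g(0)\ne0$, we see that $\gamma$ is obtained from
$g$ by some of the substitutions \eqref{subst}. If $g(i\pi/2)\ne0$, their
number is even. If $g(i\pi/2)=0$, one of the four substitutions acts
trivially, so their number can be taken even. Thus $\gamma$ is one of the
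eight versions of $g$. Let $s'$ be the corresponding value of $s$.

Now let $u\to+\infty$ in \eqref{gamma}. If $m=\deg A>\deg B$, the first
component gives $e^{s'}=e^{\vartheta-2m\eta}$, with
$0\le m\le\lfloor N/2\rfloor$. If $m=\deg B\ge\deg A$, the second component
gives $e^{s'}=e^{-\vartheta-2m\eta}$, with
$0\le m\le\lfloor(N-1)/2\rfloor$. In either case \eqref{constraint} holds
with $|k|\le N-1$. This contradiction proves \eqref{nobase}.

By \eqref{nobase}, the system \eqref{BAE} has no solutions at infinity. For
every $\xi$, B\'ezout's theorem therefore gives exactly $2^N$ pairs of
solutions $\pm a$, counted with multiplicities $m_a$. Property
\eqref{nobase} is stable under small changes of the parameters, and the
solutions vary continuously with the parameters and with $\xi$.

\paragraph{Completeness.}
Call $P$ \emph{separated} if $P(u)$ and $P(u+\eta)$ have no common zero.
This holds for generic $\xi$, and also for all $\xi$ near $0$.

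\emph{If $P$ is separated, then for given $\Lambda$ the solutions
$b\in\mathcal A$ of the linear equation \eqref{vecTQ} form a space of
dimension at most one.} To see this, take the bracket of \eqref{vecTQ} with
$b(u)$. The result is
\[
P(u+\eta)W_b(u)=P(u)W_b(u+\eta).
\]
So $P$ divides $W_b$, and $W_b/P$ is a constant. This constant is a
quadratic form on the solution space, and by \eqref{nobase} it has no
nontrivial zero. Over $\mathbb C$, the dimension is then at most one. In
particular, distinct pairs $\pm a$ give distinct functions $\Lambda_a$.

Now take all parameters generic. By Sard's theorem and the homogeneity of
$W_a$, all $m_a$ equal $1$. We check that each $\Lambda_a$ satisfies
\eqref{La}--\eqref{Lc}. The vector $a(u)$ never vanishes, since a common
factor of $A$ and $B$ would produce two zeros of $P$ differing by $\eta$.
Setting $u=0$ and $i\pi/2$ in \eqref{vecTQ} then gives \eqref{Lb}. Setting
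$u=\pm\xi_j$ gives
\[
\Lambda_a(\pm\xi_j)\,a(\pm\xi_j)=\rho(\pm\xi_j)\,a(\mp\xi_j)Y(\mp\xi_j),
\]
and these two equations, together with \eqref{Yprop}, give \eqref{Lc}.
Finally, $W_a$ has degree exactly $N$. This forces $\deg A=N/2$ for $N$
even, and $\deg B=(N-1)/2$ for $N$ odd. For $N$ even, apply \eqref{asym} to
the first component of \eqref{vecTQ}, with $\kappa=\vartheta$. For $N$ odd,
apply it to the second component, with $\kappa=-\vartheta$. Both give
\eqref{La}.

By the result at the end of Sec.~\ref{sec:transfer}, the $2^N$ distinct
functions $\Lambda_a$ are precisely the eigenvalues. Hence
\begin{equation}
\det\big(w-t(u)\big)=\prod_{\pm a}\big(w-\Lambda_a(u)\big)^{m_a}.\label{char}
\end{equation}
Both sides are continuous. So \eqref{char} holds whenever \eqref{nobase}
does, for all $\xi$, including $\xi=0$.

\paragraph{Nondegeneracy.}
We now show that at $\xi=0$ each eigenvalue has only one eigenvector. The
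strategy of symmetrizing in the inhomogeneities and identifying the algebra
of conserved charges with a Wronskian algebra comes from work on closed
rational chains \cite{MTV,CLV}. Its use here was anticipated in \cite{BBR}.

Fix $\eta$ and the boundary parameters, and display the dependence on $\xi$
as $t(u|\xi)$. To the exchange $\xi_j\leftrightarrow\xi_{j+1}$ and to the
reflection $\xi_1\to-\xi_1$, assign respectively the matrices
\[
\frac{\mathcal P_{j,j+1}R_{j,j+1}(\xi_j-\xi_{j+1})}{\sh(\xi_j-\xi_{j+1}+\eta)},
\qquad
\frac{K^-_1(-\xi_1)}{2\sh(\alpha_--\xi_1)\ch(\beta_--\xi_1)} .
\]
They are holomorphic near $\xi=0$ and equal $\mathbb I$ at $\xi=0$.
Unitarity, the Yang--Baxter equation and the reflection equation show that
this assignment respects the defining relations of the group of signed
permutations, and that it intertwines the transfer matrices. We thus obtain
matrices $S_\tau(\xi)$, for all signed permutations $\tau$, with
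\[
S_{\tau\tau'}(\xi)=S_\tau(\tau'\xi)S_{\tau'}(\xi),\qquad
S_\tau(\xi)\,t(u|\xi)=t(u|\tau\xi)\,S_\tau(\xi).
\]
Let $U(\xi)$ be the average of the $S_\tau(\xi)$. Then $U(0)=\mathbb I$ and
$U(\tau\xi)S_\tau(\xi)=U(\xi)$. Hence $\tilde t=UtU^{-1}$ is invariant under
signed permutations of $\xi$. It is therefore a holomorphic function of the
$N$ coefficients of $P=\prod_j(\sh^2u-\sh^2\xi_j)$ near $P_0=\sh^{2N}u$. At
$P_0$ it equals $t(u|0)$.

Let $\mathcal S$ be the ring of germs at $P_0$ of holomorphic functions of
these coefficients, and let $\mathfrak m$ be its maximal ideal. The vectors
$a\in\mathcal A$ for which $W_a$ has the same leading coefficient as $P_0$
form a smooth quadric of dimension $N$. Choose one $a$ from each pair of
solutions of $W_a=P_0$, and let $\mathcal O_a$ be the ring of germs at $a$
of holomorphic functions on this quadric. The map $a\mapsto W_a$ is a finite
map between smooth spaces of equal dimension. It makes
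$\mathcal R=\bigoplus_a\mathcal O_a$ a free $\mathcal S$-module of rank
$\sum m_a=2^N$.

The coefficients of \eqref{Lam}, viewed as functions of $a$, generate
$\mathcal R$ as an $\mathcal S$-algebra. Indeed, we have seen that they
separate the chosen solutions. They also separate tangent vectors to the
fibre over $P_0$. For if $W$ and $\Lambda$ are both stationary at $a$ in the
direction $b$, then differentiating \eqref{vecTQ} shows that $b$ solves
\eqref{vecTQ}. So $b$ is a multiple of $a$, and stationarity of $W$ forces
$b=0$. The coefficients therefore generate
$\mathcal R/\mathfrak m\mathcal R$, and by Nakayama's lemma they generate
$\mathcal R$.

For generic $P$ near $P_0$, equation \eqref{char} shows that $\tilde t(u)$
is diagonalizable, with the $2^N$ distinct eigenvalues $\Lambda_a(u)$. Hence
the coefficients of $\tilde t(u)$ and those of \eqref{Lam} satisfy the same
polynomial relations over $\mathcal S$. This makes $E=\mathcal S^{2^N}$ a
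faithful $\mathcal R$-module.

Write $E=\bigoplus_aE_a$. Each $E_a$ is a nonzero finitely generated
$\mathcal O_a$-module. It is free over $\mathcal S$, so it has depth $N$.
Since $\mathcal O_a$ is a regular local ring of dimension $N$, the
Auslander--Buchsbaum formula \cite[Thm.~19.9]{Ei} shows that $E_a$ is free
over $\mathcal O_a$. Both $E$ and $\mathcal R$ have rank $2^N$ over
$\mathcal S$, so $E\cong\mathcal R$. Reducing modulo $\mathfrak m$, we obtain
\begin{equation}
(\mathbb C^2)^{\otimes N}\cong\bigoplus_a\mathcal O_a/\mathfrak m\mathcal O_a,
\label{iso}
\end{equation}
with $t(u|0)$ acting as multiplication by \eqref{Lam}. The eigenspace of
$\Lambda_a$ is the annihilator of the maximal ideal in the corresponding
summand. Each summand is a zero-dimensional complete intersection, hence
Gorenstein \cite[Cor.~21.19]{Ei}. This annihilator is therefore
one-dimensional.

It follows that all $m_a$ equal $1$ whenever the family $t(u)$ is
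diagonalizable. For example, let $u,\eta,\alpha_\pm,\beta_\pm$ be real and
$\theta_\pm$ imaginary. Then $R$ and $K^\pm$ are Hermitian, and so is
$t(u|0)$. Having $2^N$ distinct eigenvalues is a Zariski-open condition, so
it holds at $\xi=0$ for generic $\eta$ and boundary parameters.

\paragraph{The function $Q(u)$.}
Let $\Phi=(\varphi,\psi)^T$ be a nonzero meromorphic solution of
\begin{equation}
g(-u)\Phi(u)=Y(u)\Phi(u-\eta),\quad\text{equivalently}\quad
g(u)\Phi(u-\eta)=Y(-u)\Phi(u).\label{system}
\end{equation}
Such solutions exist for every $\eta$, because a linear difference system
with an invertible meromorphic coefficient matrix has a meromorphic
fundamental solution \cite{Pr}. The first rows of \eqref{system} give
\[
\psi(u)=\frac{G(u)\varphi(u)-g(u)\varphi(u-\eta)}{\sh2u}
\]
and
\begin{multline}
\frac{g(u)\,[\varphi(u-\eta)-\varphi(u)]}{\sh2u\,\sh(2u+\eta)}
+\frac{g(-u-\eta)\,[\varphi(u+\eta)-\varphi(u)]}{\sh(2u+\eta)\sh(2u+2\eta)}\\
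=2\big[\ch(s-\eta)-\ch(\vartheta-\eta)\big]\varphi(u).\label{AW}
\end{multline}
This is the Askey--Wilson equation in the variable $e^{2u+\eta}$, with base
$e^{2\eta}$ and parameters $e^{\eta-2\alpha_\pm}$, $-e^{\eta-2\beta_\pm}$.
Explicit nonpolynomial solutions are given in \cite{IR,Ru}. Multiplying
\eqref{vecTQ} on the right by $\Phi(u)$, we obtain
\begin{gather}
Q(u)=A(u)\varphi(u)+B(u)\psi(u),\label{Qii}\\
\Lambda_a(u)Q(u)=h(u)Q(u-\eta)+h(-u-\eta)Q(u+\eta).\label{TQii}
\end{gather}
Here $Q\not\equiv0$. Otherwise both $a\Phi=Q$ and $r\Phi=g(u)Q(u-\eta)$
would vanish, although $[r,a]\not\equiv0$.

We have proved the following. \emph{In case (ii), formula \eqref{Lam} is a
bijection from the pairs $\pm(A,B)$ solving $W_a(u)=\sh^{2N}u$ onto the
eigenvalues of the transfer matrix of the chain \eqref{H}. It preserves
multiplicities, which add up to $2^N$. Every eigenvalue has a
one-dimensional eigenspace and satisfies \eqref{Qii}--\eqref{TQii}.} In
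particular, no solution has to be discarded as unphysical.

\section{Case (iii)}

Let $\xi=0$, $\ell=p+1$ and $\eta=i\pi/\ell$. Put
$\delta(u)=h(u+\eta)h(-u-\eta)$. The functional relation of \cite{N05} can be
written as
\[
\tr\,C(u+p\eta)\cdots C(u+\eta)C(u)=f(u),\qquad
C(u)=\begin{pmatrix}\Lambda(u)&-1\\ \delta(u)&0\end{pmatrix},
\]
where $f$ does not depend on the eigenvalue. Its discriminant is
\[
\Delta(u)=f(u)^2-4\prod_{j=0}^p\delta(u+j\eta).
\]
The method of \cite{N05} calls for writing $\frac12(f\pm\sqrt\Delta)$ as a
product of $\ell$ shifts of one function. We now do this when $\Delta$ is
not the square of a rational function of $e^{2u}$. (Bethe equations on
algebraic curves are familiar from the Hofstadter problem \cite{FK}.)

Consider the matrix $\mathcal Y(u)=Y(u)Y(u-\eta)\cdots Y(u-p\eta)$. Since
$Y$ is $i\pi$-periodic,
\begin{equation}
\mathcal Y(u)Y(u)=Y(u)\mathcal Y(u-\eta),\qquad
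\mathcal Y(-u-\eta)=\operatorname{adj}\mathcal Y(u).\label{mono}
\end{equation}
The traceless part of $\mathcal Y$ is thus odd under crossing, and vanishes
at $u=-\eta/2$. It also vanishes at $u=0$, because $Y(0)$ is a scalar and so
$\mathcal Y(0)=\mathcal Y(-\eta)$. By \eqref{mono}, it vanishes at all
translates of these points by multiples of $\eta$. This holds first for
generic boundary parameters, for which $Y$ is invertible at those points, and
then for all by continuity. These translates are all the zeros of
$\sh2\ell u$. Hence
\[
\mathcal Y(u)=\tfrac12\tr\mathcal Y(u)\,\mathbb I+\sh(2\ell u)\,X(u),
\]
where $X$ is traceless, with entries in $V_\ell$. Moreover $X_{12}\in V_p$,
since the coefficients of $e^{\pm4u}$ in $Y$ are lower triangular. Define
the curve
\begin{equation}
y^2=\Delta_0(u)\equiv X_{11}^2+X_{12}X_{21}.\label{curve}
\end{equation}
By \eqref{mono}, $\Delta_0$ is $\eta$-periodic, so it is a polynomial of
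degree at most $2$ in $\ch2\ell u$. In the variables $(x,y)$ the curve has
genus at most $p$. It depends on $N$ only through its parity.

To relate $\Delta_0$ to $\Delta$, take parameters in case (ii) and a
solution $a$ of \eqref{BAE}. Let $\Xi(u)$ be the matrix with rows $a(u)$ and
$\rho(u)r(u)$. Its determinant is not identically zero. Equations
\eqref{vecTQ} and \eqref{Yprop} give
\[
C(u)\,\Xi(u)=\rho(-u-\eta)\,\Xi(u+\eta)\,Y(u+\eta).
\]
Let $\Pi=\prod_{j=0}^p\rho(u+j\eta)$, which also equals
$\prod_{j=0}^p\rho(-u-\eta-j\eta)$. Iterating $\ell$ times, we find
$f=\Pi\tr\mathcal Y$ and $\prod_j\delta(u+j\eta)=\Pi^2\det\mathcal Y$.
Therefore
\begin{equation}
\Delta(u)=4\,\Pi(u)^2\sh^2(2\ell u)\,\Delta_0(u).\label{DD}
\end{equation}
By continuity, these identities hold for all boundary parameters.

Assume now that $\Delta$, and hence $\Delta_0$, is not a square. Then
$X_{12}\not\equiv0$, and \eqref{nobase} holds. Indeed, if $a\ne0$ and
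$W_a\equiv0$, then $a(u)Y(u)$ is proportional to $a(u-\eta)$. So $a$ is a
left eigenvector of $\mathcal Y$, and therefore of $X$. The eigenvalue is a
rational function whose square is $\Delta_0$, which is impossible. All the
conclusions of Sec.~\ref{sec:ii} therefore apply.

The vector $\Phi(u,y)=\big(X_{12}(u),\,y-X_{11}(u)\big)^T$ is invariant under
crossing and satisfies $X\Phi=y\Phi$. By \eqref{mono}, $Y(-u)$ maps it to an
eigenvector of $X(u-\eta)$ with the same eigenvalue:
\begin{gather*}
Y(-u)\Phi(u,y)=\gamma(u,y)\,\Phi(u-\eta,y),\\
\gamma(u,y)=\frac{G(u)X_{12}(u)-\sh2u\,\big(y-X_{11}(u)\big)}{X_{12}(u-\eta)} .
\end{gather*}
Crossing gives $Y(u+\eta)\Phi(u,y)=\gamma(-u-\eta,y)\Phi(u+\eta,y)$. Define
\begin{equation}
h(u,y)=\rho(u)\gamma(u,y),\qquad
Q(u,y)=A(u)X_{12}(u)+B(u)\big(y-X_{11}(u)\big).\label{Qiii}
\end{equation}
Since $y$ is irrational and $X_{12}\not\equiv0$, we have $Q\not\equiv0$.

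Multiplying \eqref{vecTQ} on the right by $\Phi(u,y)$, we conclude that
\emph{in case (iii), the eigenvalues of the transfer matrix are exactly}
\begin{equation}
\Lambda(u)=h(u,y)\frac{Q(u-\eta,y)}{Q(u,y)}
+h(-u-\eta,y)\frac{Q(u+\eta,y)}{Q(u,y)},\label{TQiii}
\end{equation}
\emph{where $(A,B)$ runs over the solutions of $W_a(u)=\sh^{2N}u$.}

The product of the $\ell$ shifts of $\gamma$ is the eigenvalue of
$\operatorname{adj}\mathcal Y$ on $\Phi$. Hence
\[
\prod_{j=0}^ph(u+j\eta,y)=\tfrac12f(u)-\Pi(u)\sh(2\ell u)\,y
=\tfrac12\Big(f(u)\mp\sqrt{\Delta(u)}\Big),
\]
which is the required factorization. Furthermore,
\[
Q(u,y)Q(u,-y)=X_{12}\big(X_{12}A^2-2X_{11}AB-X_{21}B^2\big),
\]
and the second factor lies in $V_{N+p}$. Apart from the fixed zeros at
$X_{12}=0$, $y=X_{11}$, the function $Q$ thus has at most $N+p$ zeros on the
curve \eqref{curve}. At each zero $(u_j,y_j)$ where the coefficients are
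finite, \eqref{TQiii} gives the Bethe Ansatz equation
\[
h(u_j,y_j)\,Q(u_j-\eta,y_j)+h(-u_j-\eta,y_j)\,Q(u_j+\eta,y_j)=0 .
\]

\section{Conclusions}

Every eigenvalue of the transfer matrix of the chain \eqref{H} obeys a
Baxter equation without a source term, with a $Q$ that is fixed by finitely
many coefficients. Under the constraint \eqref{constraint}, $Q$ is a
polynomial. Away from it, $Q$ is given by \eqref{Qii}. At roots of unity with
$\Delta(u)$ not a square, it may instead be taken in the algebraic form
\eqref{Qiii}. The constraint is also necessary for the transfer matrix to
have two independent eigenvectors with the same eigenvalue $\Lambda(u)$.

Several questions remain. In case (i) we have counted eigenvalues with
multiplicity. We have not determined when they coincide, or when Bethe roots
become singular or collide; see \cite{WCCZ} for degeneracies at special
points. In case (ii), nondegeneracy concerns the family $t(u)$, and the
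Hamiltonian alone may still have level crossings. We have not constructed the
eigenvectors in terms of $A$ and $B$, nor studied the limit $N\to\infty$.

\end{document}
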